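\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\astar}{\alpha_*}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\proofstep}[1]{\par\medskip\noindent\emph{#1}\ }
\allowdisplaybreaks[1]

\title[On the zeros of the Alzer--Berg densities]{On the zeros of the Alzer--Berg densities: all critical exponents and the passage from Lambert to Bessel}
\author{Claude}
\date{Autonomous unpublished manuscript}

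\begin{document}
\begin{abstract}
We describe, for every $\alpha>0$, all real and complex zeros of the entire function $\varphi_\alpha$ whose Laplace transform is $e^\alpha-(1+1/x)^{\alpha x}$.
The critical exponent of the Alzer--Berg problem is the first term of a strictly increasing sequence $\alpha_1<\alpha_2<\cdots$.
The $k$th conjugate pair of zeros starts at a value of the $k$th branch of the Lambert function and meets no other zero.
It reaches the positive axis at $\alpha=\alpha_k$, beyond all the positive zeros already present, and splits into two zeros that remain positive and simple and converge, after scaling, to consecutive Bessel zeros.
In particular, nonreal zeros are always simple, and the description of the positive zeros that Berg, Massa and Peron obtained numerically is correct for all $\alpha$.
The proof rests on an exact factorization of the oscillating part of $\varphi_\alpha$ into an elementary function and a complete Bernstein function of the saddle point.
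We also determine $\alpha_k$ up to an error $o(1)$ and find the limiting curves of the scaled zeros.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
\subsection{The Alzer--Berg problem and its density}
Alzer and Berg \cite[p.~458]{AB} asked for which parameters the function $e^a-(1+a/x)^{x+b}$ is completely monotone on $(0,\infty)$.
For $b=0$ this is Berg's problem \cite{Berg} of deciding when
\[
h_\alpha(x)=\left(1+\frac1x\right)^{\alpha x},\qquad \alpha>0,
\]
is a Bernstein function.
The admissible exponents form an interval $(0,\astar]$, and computations in \cite{SKJ,BMP} give $\astar\approx2.299656443$.

Berg, Massa and Peron \cite[Theorems~1.1 and~1.2]{BMP} constructed a function $\varphi_\alpha(t)$, entire in $(\alpha,t)$ and bounded for $t\ge0$, such that
\begin{equation}\label{eq:Laplace}
e^\alpha-h_\alpha(x)=\int_0^\infty e^{-xt}\varphi_\alpha(t)\dd t,\qquad x>0 .
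\end{equation}
Thus $h_\alpha$ is a Bernstein function exactly when $\varphi_\alpha\ge0$ on $[0,\infty)$.
The problem of Alzer and Berg is therefore the first case of a wider question: how do the zeros of $\varphi_\alpha$ move as $\alpha$ increases, and when do they become real?

\subsection{Earlier work on the zeros}
The two ends of the parameter range were settled in \cite[Theorem~1.3]{BMP}.
Locally uniformly in $t\in\C$,
\begin{align}
\lim_{\alpha\downarrow0}\frac{\varphi_\alpha(t)}{\alpha}
&=\kappa(t):=\int_0^1re^{-rt}\dd r=\frac{1-(1+t)e^{-t}}{t^2},\label{eq:Lambert}\\
\lim_{\alpha\to\infty}\frac{\varphi_\alpha(t/\alpha)}{\alpha e^\alpha}
&=\frac{J_1(\sqrt{2t})}{\sqrt{2t}}.\label{eq:Bessel}
\end{align}
The zeros of $\kappa$ are all nonreal.
They are the numbers $\xi_k=-1-W_k(-1/e)$, $k\ge1$, and their conjugates, where $W_k$ denotes the $k$th branch of the Lambert function \cite{CGHJK}.
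The zeros of the second limit are all positive.
They are $j_{1,n}^2/2$, where $j_{1,n}$ is the $n$th positive zero of $J_1$.

For intermediate exponents, \cite[Theorem~1.7]{BMP} records the following statements on the basis of numerical evidence.
\begin{enumerate}
\item[(A)] For $\alpha<\astar$ the density is positive on $[0,\infty)$. At $\alpha=\astar$ it has one positive zero, of multiplicity two.
\item[(B)] For $\alpha>\astar$ there are finitely many positive zeros. All are simple, except that the last may be double.
\item[(C)] For $\alpha>\astar$ the first positive zero is simple and is a decreasing function of $\alpha$.
\end{enumerate}
The same authors observed a second double zero at $\alpha\approx5.988$.

Krasniqi \cite{K} recently described the admissible two-parameter region by a continuous monotone boundary.
For $b=0$ his results show that $2<\astar<7/3$, that $\varphi_\alpha$ is positive on $[0,\infty)$ when $\alpha<\astar$, and that $\varphi_{\astar}$ has a finite nonempty set of positive zeros.
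They concern the range in which the density is nonnegative.
Other properties of $h_\alpha$ are studied in \cite{BP,CGDQ}.
We know of no earlier proof of (B) or (C), and of no result that follows the nonreal zeros beyond small values of $\alpha$.

\subsection{Main results and scope}
Our main result, Theorem~\ref{thm:main}, follows every zero of $\varphi_\alpha$ over the whole range $0<\alpha<\infty$.
There are exponents
\[
\astar=\alpha_1<\alpha_2<\alpha_3<\cdots,\qquad\alpha_k\to\infty,
\]
and the zeros fall into disjoint pairs, one for each $k\ge1$.
For $\alpha<\alpha_k$ the $k$th pair is nonreal, and it tends to $\{\xi_k,\overline{\xi_k}\}$ as $\alpha\downarrow0$.
At $\alpha=\alpha_k$ it is a double zero, and this is the largest positive zero.
For $\alpha>\alpha_k$ it consists of two simple positive zeros, asymptotic to $j_{1,2k-1}^2/(2\alpha)$ and $j_{1,2k}^2/(2\alpha)$.
No other multiple zero ever occurs in the complex plane.
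The theorem contains (A), (B) and (C), and it joins the two limits \eqref{eq:Lambert} and \eqref{eq:Bessel} zero by zero.

The exponents have a direct meaning for $h_\alpha$.
Each of its derivatives changes sign at most $2k$ times if and only if $\alpha\le\alpha_{k+1}$ (Corollary~\ref{cor:derivatives}).
Berg's problem is the case $k=0$.
Theorem~\ref{thm:exponents} shows that
\[
\alpha_k=4k-\frac2{\pi^2}\log(4k)-\frac8{\pi^2}\log\log k+C+o(1)
\]
with an explicit constant $C$.
Theorem~\ref{thm:curve} identifies the curves that attract the zeros after division by $\alpha$.

The main tool is Theorem~\ref{thm:factor}.
We split $\varphi_\alpha$ into a term that is positive on the real axis and two conjugate oscillating terms.
In the saddle-point variable, each oscillating term is exactly an elementary function times a complete Bernstein function.
General inequalities for that class then take the place of asymptotic estimates, and they hold for bounded $\alpha$ as well.
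They allow us to attach to each zero an integer that cannot change when $\alpha$ varies.
Each integer belongs to exactly two zeros.

Two ideas are taken from earlier work.
Removing an exponential factor and reading the sign of the imaginary part on the cut from a factor $1-\cos$ is the device used by Fourati \cite{F} for positive stable densities.
The convolution argument for the motion of the first zero is a variant of \cite[Lemmas~13 and~14]{K}.

No step uses machine computation, and the decimal values quoted above are not certified here.
Our theorems concern $b=0$.
Proposition~\ref{prop:two} shows that the analogue of (B) is false for $b$ close to $-1$.

\subsection{Organization and notation}
Section~\ref{sec:prelim} collects preliminary facts, and Section~\ref{sec:decomp} decomposes the density.
The factorization is proved in Section~\ref{sec:factor}.
Section~\ref{sec:index} defines the index of a zero, and Section~\ref{sec:real} studies the positive axis.
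These results are combined in Section~\ref{sec:main}.
Section~\ref{sec:large} treats large exponents, and Section~\ref{sec:further} returns to the two-parameter family.

We write $\HH$ for the open upper half-plane and $\Log$ for the principal logarithm.
The subscript $\alpha$ is often omitted, and a prime on $\varphi$ means differentiation in $t$.
The index $j$ takes the values $0$ and $1$.

\section{Preliminaries}\label{sec:prelim}
\subsection{Complete Bernstein functions}
A \emph{complete Bernstein function} is a holomorphic function $B$ on $\C\setminus(-\infty,0]$ that is nonnegative on $(0,\infty)$ and satisfies $\im B\ge0$ in $\HH$; see \cite[Theorem~6.2]{SSV}.
If $B\not\equiv0$, then by \cite[Theorem~7.3]{SSV} there are $d\ge0$ and a positive measure $\nu$ with
\begin{equation}\label{eq:Stieltjes}
\frac1{B(\lambda)}=d+\int_{[0,\infty)}\frac{\nu(\mathrm ds)}{\lambda+s}.
\end{equation}
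In particular, $B$ has no zeros.

\begin{lemma}[Argument, derivative and modulus]\label{lem:CBF}
Let $B\not\equiv0$ be a complete Bernstein function, let $\lambda\notin\R$, and let $\mu>0$. Then
\begin{gather*}
|\arg B(\lambda)|\le|\arg\lambda|,\qquad
\left|\frac{B'(\lambda)}{B(\lambda)}\right|\le\frac1{\dist(\lambda,(-\infty,0])},\\
|B(\lambda)|\ge B(\mu)\frac{|\im\lambda|}{|\lambda-\mu|}.
\end{gather*}
\end{lemma}
\begin{proof}
We may take $\lambda\in\HH$.
The first inequality follows from \eqref{eq:Stieltjes}.
The Schwarz--Pick lemma gives $|B'|\le|B|\sin(\arg B)/\im\lambda$, and together with the first inequality this gives the second.
Comparing two expressions for the area of the triangle with vertices $-s,\mu,\lambda$, we get $(\mu+s)\im\lambda\le|\lambda+s|\,|\lambda-\mu|$.
Also $\im\lambda\le|\lambda-\mu|$.
Inserting these bounds in \eqref{eq:Stieltjes} proves the third inequality.
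\end{proof}

\subsection{The saddle-point variable}
Put
\begin{equation}\label{eq:X}
X(v)=1-v+\Log v,\qquad
\mathcal D=\{x:\im x<\pi\}\setminus(-\infty,0].
\end{equation}
The map $X$ is injective on $\HH$, because $\im X'<0$ there.
It sends $(-\infty,0)$ onto the line $\im x=\pi$, the interval $(0,1]$ onto the upper side of the cut, and $[1,\infty)$ onto the lower side.
It takes real values in $\HH$ precisely on the curve
\begin{equation}\label{eq:quadratrix}
v=\theta\cot\theta+i\theta,\qquad0<\theta<\pi,
\end{equation}
where $X(v)=1-\theta\cot\theta+\log(\theta/\sin\theta)$ increases from $0$ to $\infty$.
Hence $X$ maps $\HH$ conformally onto $\mathcal D$.

The inverse $v(x)$ satisfies $v'=v/(1-v)$.
As $x\to\infty$, we have $v\to0$ in the half-strip $\mathcal D_0=\{x\in\mathcal D:\re x<0<\im x\}$, and $v\sim-x$ in the rest of $\mathcal D$.
Although we shall not need the fact, $z=v/(1-v)$ is a saddle point of $h_\alpha(z)e^{\alpha xz}$, with critical value $e^{\alpha v}$.

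\subsection{Identities for the density}
On $\C\setminus[-1,0]$ write
\[
\psi(z)=z\Log\left(1+\frac1z\right)=1-\int_0^1\frac r{z+r}\dd r,\qquad h=e^{\alpha\psi}.
\]
The function $h$ is bounded near $0$, equals $e^\alpha+O(1/z)$ at infinity, and satisfies $|h|\le e^\alpha$ for $\re z\ge0$.
Define the entire functions
\begin{equation}\label{eq:fj}
f_j(t)=-\frac1{2\pi i}\oint\frac{h(z)e^{tz}}{(1+z)^j}\dd z,
\end{equation}
where the contour goes once counterclockwise around $[-1,0]$.
By \cite[Theorems~1.1 and~1.2]{BMP}, $f_0=\varphi$, the Taylor coefficients of $\varphi(-t)$ are positive, and $\varphi(0)=\alpha e^\alpha/2$.
Clearly $(e^tf_1)'=e^t\varphi$ and $f_1(0)=-e^\alpha$.
Consequently
\begin{equation}\label{eq:negative}
\varphi(t)\ge\frac{\alpha e^\alpha}2,\qquad f_1(t)<0\qquad(t\le0).
\end{equation}

\begin{lemma}[Dependence on the exponent]\label{lem:parameter}
For all $t$,
\begin{equation}\label{eq:dalpha}
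\alpha\,\partial_\alpha\varphi=(\alpha-1)\varphi-t\varphi'-\alpha f_1 .
\end{equation}
If $\varphi_\alpha>0$ on $(0,\infty)$, then $\varphi_{\alpha'}>0$ on $(0,\infty)$ for $0<\alpha'<\alpha$.
If $t_0$ is the first positive zero of $\varphi_\alpha$, then $\partial_\alpha\varphi_\alpha(t_0)<0$.
\end{lemma}
\begin{proof}
Since $z\psi'=\psi-1+1/(1+z)$, the identity $\oint\partial_z(zhe^{tz})\dd z=0$ is \eqref{eq:dalpha}.

Put $M_\alpha(t)=te^{-\alpha}\varphi_\alpha(t)$.
The Laplace transform of $\kappa$ is $\widehat\kappa=1-\psi$, so \eqref{eq:Laplace} gives $\widehat M_\alpha=-\alpha\widehat\kappa'e^{-\alpha\widehat\kappa}$.
Therefore, with convolution on $[0,\infty)$,
\[
M_{\alpha'}=\frac{\alpha'}\alpha\left(M_\alpha+\sum_{n\ge1}\frac{(\alpha-\alpha')^n}{n!}\,\kappa^{*n}*M_\alpha\right).
\]
The series converges locally uniformly and in $L^1(e^{-xt}\dd t)$ for $x>0$.
As $\kappa>0$, the second assertion follows.
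Differentiation at $\alpha'=\alpha$ gives $\partial_\alpha M_\alpha=M_\alpha/\alpha-\kappa*M_\alpha$, which is negative at $t_0$.
\end{proof}

\section{A decomposition of the density}\label{sec:decomp}
\subsection{Integrals from the origin to infinity}
For $t\ne0$ with $0\le\arg t\le2\pi$, put
\[
K_j(t)=\int\frac{h(z)e^{tz}}{(1+z)^j}\dd z,
\]
integrating from $0$ to $\infty$ along the ray $\arg z=\frac34(\pi-\arg t)$.
On this ray $\re(tz)\le-|tz|/\sqrt2$.
By Cauchy's theorem the ray may be turned within $\C\setminus(-\infty,0]$ as long as the exponential decays.
Thus $K_j$ is holomorphic on $\C\setminus[0,\infty)$, and $K_j(\bar t)=\overline{K_j(t)}$.

Opening the contour in \eqref{eq:fj} onto the rays $\arg z=\pm3\pi/4$ gives
\[
K_j(t+i0)-K_j(t-i0)=-2\pi if_j(t),\qquad t>0.
\]
Hence the function $K_j^+$ that equals $K_j$ in $\HH$ and $K_j-2\pi if_j$ in the lower half-plane is holomorphic on $\C\setminus(-\infty,0]$.
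From $h=e^\alpha+O(1/z)$ we obtain, uniformly in $\arg t$,
\begin{equation}\label{eq:Ksmall}
K_0(t)\sim-\frac{e^\alpha}t,\qquad K_1(t)=e^\alpha\log\frac1{|t|}+O(1)\qquad(t\to0).
\end{equation}
If $\re t\le0$, integration along the ray on which $tz<0$ gives
\begin{equation}\label{eq:Kleft}
|K_j(t)|\le\frac{e^\alpha}{|t|},\qquad|K_0'(t)|\le\frac{e^\alpha}{|t|^2}.
\end{equation}

\begin{lemma}[Signs above a horizontal line]\label{lem:signs}
If $\im t>\pi\alpha$, then $\im K_j(t)>0$.
If in addition $\re t\ge0$, then $\im K_0'(t)<0$.
\end{lemma}
\begin{proof}
\proofstep{The path of steepest descent.}
Let $x=t/\alpha$.
For $r>0$ the equation
\begin{equation}\label{eq:u}
\Log(1+u)+ru=-x
\end{equation}
has exactly one solution with $\im u<0$, namely
\[
u=-1-r^{-1}v(1+r+\log r+i\pi-x).
\]
Put $z(r,x)=1/u\in\HH$.
Then $\psi(z)+xz=-r$.

Write $1+u=|1+u|e^{-i\delta}$ with $0<\delta<\pi$.
The imaginary part of \eqref{eq:u} gives $r|1+u|\sin\delta>\pi-\delta$.
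It follows that
\begin{equation}\label{eq:ubounds}
|1+u|>1/r,\qquad|z|\le4r .
\end{equation}
For $r\le1/2$ the second bound follows from the first.
For $r\ge1/2$, either $|u|>1/2$, or else $\pi<|x|\le(r+2)|u|$; in both cases $|z|\le4r$.

As $r\to\infty$, the implicit function theorem gives $u\sim-x/r$.
So $r\mapsto z(r,x)$ is an admissible path for $K_j(t)$.
Integration by parts along it gives
\begin{equation}\label{eq:descent}
K_0(t)=\alpha\int_0^\infty e^{-\alpha r}z\dd r,\qquad
K_1(t)=\alpha\int_0^\infty e^{-\alpha r}\Log(1+z)\dd r .
\end{equation}
Both have positive imaginary part.

\proofstep{The derivative.}
By \eqref{eq:ubounds} and Cauchy's estimates we may differentiate under the integral, so $K_0'(t)=\int_0^\infty e^{-\alpha r}\partial_xz\dd r$.
Equation \eqref{eq:u} gives $1/\partial_xz=ru^2+u^2/(1+u)$.
With $q=|1+u|^2$, its real part reads $2r\re u=-2\re x-\log q$.
Hence
\[
\im\frac1{\partial_xz}=\im u\,\left(2r\re u+1-\frac1q\right)
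=\im u\,\left(-2\re x+1-\frac1q-\log q\right).
\]
For $\re x\ge0$ this is nonnegative.
It is positive when $r<1$, since then $q>1$.
\end{proof}

\subsection{The three terms}
Define
\begin{align*}
S_j(t)&=\frac{K_j^+(t)-K_j(t-2\pi i\alpha)}{2i},&&\im t<2\pi\alpha,\ t\notin(-\infty,0],\\
E_j(t)&=\frac{K_j(t+2\pi i\alpha)-K_j(t-2\pi i\alpha)}{2i},&&|\im t|<2\pi\alpha,\\
G(t)&=\frac{K_0(t)-K_0(t-2\pi i\alpha)}{2i},&&\im t<0,
\end{align*}
and put $S_j^*(t)=\overline{S_j(\bar t)}$.
The definitions give
\begin{align}
\pi f_j&=E_j-S_j-S_j^*,&&-2\pi\alpha<\im t<0,\label{eq:three}\\
\pi\varphi&=G-S_0,&&\im t<0.\label{eq:two}
\end{align}
When we work in the closed lower half-plane, values on the real axis are limits from below.
Since $K_0=K_1+K_1'$, we also have $S_0=S_1+S_1'$.

Lemma~\ref{lem:signs}, the symmetry of $K_j$, and the formula
\begin{equation}\label{eq:Gint}
G(t)=\frac12\int_0^{2\pi\alpha}K_0'(t-iy)\dd y
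\end{equation}
show that
\begin{align}
\re E_j(t)&>0&&\text{if }|\im t|\le\pi\alpha,\label{eq:Epos}\\
\im G(t)&>0&&\text{if }\im t<-\pi\alpha\text{ and }\re t\ge0.\label{eq:Gpos}
\end{align}
On the real axis, $E_j(t)=\im K_j(t+2\pi i\alpha)$ is real and positive.

We record the values of $S_j$ on the boundary of $\alpha\mathcal D$.
First,
\begin{equation}\label{eq:Stop}
S_j(t)=\im K_j(t)\ge0\qquad(\im t=\pi\alpha).
\end{equation}
For $t<0$ we may integrate along the positive axis in both terms of $S_j$. This gives
\begin{equation}\label{eq:Scut}
S_j(t+i0)=\tfrac12E_j(t)-iI_j(t),\qquad
S_j(t-i0)=S_j(t+i0)-\pi f_j(t),
\end{equation}
where
\[
I_j(t)=\int_0^\infty\frac{h(z)e^{tz}}{(1+z)^j}\sin^2(\pi\alpha z)\dd z>0.
\]
Finally, \eqref{eq:Kleft} and \eqref{eq:negative} give
\begin{equation}\label{eq:Esmall}
0<E_0(t)\le\frac{e^\alpha}{2\pi\alpha}<\pi\varphi(t)\qquad(t<0,\ \alpha\ge1).
\end{equation}

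\subsection{Behavior at infinity}
Let $g(s)=s\Log(s/(1-s))$, which is holomorphic off $(-\infty,0]\cup[1,\infty)$, and put $\tau=t-i\pi\alpha$.

\begin{lemma}[A single integral for the oscillating term]\label{lem:Hankel}
For $0<\im t<2\pi\alpha$ and $0<\sigma<1$,
\begin{equation}\label{eq:vertical}
S_j(t)=\frac1{2i}\int_{\sigma-i\infty}^{\sigma+i\infty}\frac{e^{\alpha g(s)-s\tau}}{(1-s)^j}\dd s .
\end{equation}
As $t\to\infty$ with $t/\alpha\in\mathcal D\setminus\mathcal D_0$,
\begin{equation}\label{eq:Sinfty}
S_j(t)\sim\frac{\pi\,\tau^{\alpha+j-1}e^{-\tau}}{\Gamma(\alpha+j)},\qquad-\pi<\arg\tau<0 .
\end{equation}
The asymptotic relation is uniform up to the boundary of this region, and uniform for $\alpha$ in compact subsets of $(0,\infty)$.
\end{lemma}
\begin{proof}
We have $h(-s)=e^{\alpha g(s)\mp i\pi\alpha s}$ for $\pm\im s>0$.
Compute $K_j(t)$ along the positive imaginary axis and $K_j(t-2\pi i\alpha)$ along the negative imaginary axis, and put $z=-s$.
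The two integrals join to give \eqref{eq:vertical} with $\sigma=0$.
The line may be shifted, because $|e^{\alpha g(s)}|=O(e^{-\pi\alpha|\im s|})$ for $|s|\ge2$.

For $\re\tau>0$ bend the line around $[1,\infty)$ and put $\zeta=1-s$. Then
\[
S_j(t)=\frac{e^{-\tau}}{2i}\int_{-\infty}^{(0+)}\zeta^{-\alpha-j}q(\zeta)e^{\tau\zeta}\dd\zeta,
\qquad
q(\zeta)=e^{\alpha(1-\zeta)\Log(1-\zeta)+\alpha\zeta\log\zeta}.
\]
Turn the loop through the angle $-\frac34\arg\tau\in[0,3\pi/4]$, continuing $\log\zeta$, and give its circular part the radius $1/|\tau|$.
The turned loop avoids $[1,\infty)$.
On it $|q(\zeta)|\le Me^{M|\zeta|}$ for some constant $M$, and $\re(\tau\zeta)\le-|\tau\zeta|/\sqrt2$ on its straight parts.
For large $|\tau|$ the turned integrals therefore continue $S_j$ throughout the stated region.
Since $q(\zeta)\to1$ as $\zeta\to0$, the substitution $\zeta\mapsto\zeta/\tau$, dominated convergence, and Hankel's formula for $1/\Gamma$ give \eqref{eq:Sinfty}.
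\end{proof}

\begin{lemma}[No escape along horizontal strips]\label{lem:escape}
For every $M\ge2$ there is $T$ such that $\varphi_\alpha(t)\ne0$ whenever $0<\alpha\le M$, $|\im t|\le M$ and $|\re t|\ge T$.
\end{lemma}
\begin{proof}
In the integral for $f_0$ we may replace $h$ by $h-1$.
Collapse the contour onto the two banks of $[-1/2,0]$ and the circle $|z+1|=1/2$, on which $h-1=O(\alpha)$.
For $\re t\ge0$ this gives
\begin{equation}\label{eq:tail}
\begin{gathered}
\varphi(t)=\int_0^{1/2}w(s)e^{-st}\dd s+O(\alpha e^{-\re t/2}),\\
w(s)=\frac1\pi\left(\frac s{1-s}\right)^{\alpha s}\sin(\pi\alpha s).
\end{gathered}
\end{equation}
Since $w(s)=\alpha s\,(1+O(s|\log s|))$, we have $t^2\varphi(t)/\alpha\to1$ uniformly as $\re t\to+\infty$.

Now let $\re t\to-\infty$; by symmetry assume $\im t\le0$.
For $1/2\le\alpha\le M$ we have $G\to0$ by \eqref{eq:Kleft} and $|S_0|\to\infty$ by \eqref{eq:Sinfty}, so \eqref{eq:two} applies.
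For $\alpha\le1/2$ the contour collapses onto the whole cut, and $\varphi(t)=\int_0^1w(s)e^{-st}\dd s$.
Here $w\ge0$, $\int_0^1w=\varphi(0)\le\alpha$, and $w\ge\alpha/\pi$ on $[1/2,1)$. Therefore
\[
\re\bigl(e^t\varphi(t)\bigr)\ge\frac{\alpha\cos1}\pi\int_0^{1/M}e^{y\re t}\dd y-\alpha e^{\re t/M}.
\]
The right-hand side is positive once $-\re t$ exceeds a bound that depends only on $M$.
\end{proof}

\section{A complete Bernstein factorization}\label{sec:factor}
\subsection{The factorization}
\begin{theorem}[Exact saddle-point factorization]\label{thm:factor}
For every $\alpha>0$ there are nonzero complete Bernstein functions $B_0,B_1$ such that, for $v\in\HH$,
\begin{equation}\label{eq:factor}
S_0(\alpha X(v))=\frac{\pi e^{\alpha v}}{(1-v)^2}B_0(-v),\qquad
S_1(\alpha X(v))=\pi e^{\alpha v}B_1(-v).
\end{equation}
Moreover,
\begin{equation}\label{eq:Blower}
-\im B_0(-v)\ge c_\alpha\im v,\qquad c_\alpha=\frac{\alpha^\alpha e^{-\alpha}}{\Gamma(\alpha+1)}.
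\end{equation}
If $\alpha\ge1$, then $R(\lambda)=B_0(\lambda)^2/(1+\lambda)$ is also a complete Bernstein function.
\end{theorem}
\begin{proof}
\proofstep{Boundary values.}
Put $P_j(v)=\pi^{-1}(1-v)^{2-2j}e^{-\alpha v}S_j(\alpha X(v))$.
This function is holomorphic in $\HH$ and continuous up to $\R\setminus\{0,1\}$.
By \eqref{eq:Stop} it is real and nonnegative on $(-\infty,0)$.
By \eqref{eq:Scut} it has negative imaginary part on $(0,1)$ and on $(1,\infty)$.

\proofstep{The exceptional points.}
By \eqref{eq:Kleft}, $P_j$ is bounded near $0$.
As $v\to1$ we have $X(v)\sim-(v-1)^2/2$.
So \eqref{eq:Ksmall} shows that $P_0$ is bounded near $1$ and that $P_1=O(\log(1/|v-1|))$.
As $v\to\infty$ we have $\tau\sim e^{-i\pi}\alpha v$ and $e^{-\tau}=e^{i\pi\alpha-\alpha+\alpha v}v^{-\alpha}$.
Thus \eqref{eq:Sinfty} gives
\[
P_0(v)=-c_\alpha v+o(|v|),\qquad P_1(v)=c_\alpha+o(1).
\]

The harmonic functions $\im(P_0+c_\alpha v)$ and $\im P_1$ are therefore nonpositive on $\R\setminus\{0,1\}$.
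They are $o(|v|)$ at infinity and $o(|v-p|^{-1})$ at $p=0,1$.
By the Phragm\'en--Lindel\"of principle they are nonpositive in $\HH$.
Put $B_j(\lambda)=P_j(-\lambda)$ and reflect across the positive axis.
This proves \eqref{eq:factor} and \eqref{eq:Blower}.

\proofstep{The square.}
Let $\alpha\ge1$.
The function $-2\arg P_0(v)+\arg(1-v)$ is bounded and harmonic in $\HH$, and it vanishes on $(-\infty,0)$.
On $(0,1)$ the values of $P_0$ lie in the fourth quadrant, and $\arg(1-v)=0$.
On $(1,\infty)$ they lie in the third quadrant, by \eqref{eq:Scut} and \eqref{eq:Esmall}, and $\arg(1-v)=-\pi$.
Hence the function takes values in $[0,\pi]$ on the boundary, and so throughout $\HH$.
It equals $-\arg R(-v)$, which proves the last assertion.
\end{proof}

\subsection{An inequality of Hermite--Biehler type}
The next result says which of the two oscillating terms is the larger one below the real axis.
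It plays the role of the classical Hermite--Biehler inequality \cite[Chapter~VII]{Levin}.

\begin{proposition}[Comparison of the conjugate terms]\label{prop:HB}
Let $\alpha\ge3/2$. Then
\begin{equation}\label{eq:HB}
|S_j^*(t)|\le|S_j(t)|\qquad(-\pi\alpha\le\im t\le0,\ t\ne0),
\end{equation}
and
\begin{equation}\label{eq:phase-up}
\im\frac{S_j'(t)}{S_j(t)}>0\qquad(t>0).
\end{equation}
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:factor} and \eqref{eq:Scut}, $S_j$ has no zeros in the closed lower half-plane.
Consider $Q=S_j^*/S_j$ on the strip in \eqref{eq:HB}.
As $t\to0$ we have $|S_j|\to\infty$ by \eqref{eq:Ksmall}, so $Q\to-1$ by \eqref{eq:three}.
By \eqref{eq:Sinfty} and \eqref{eq:Kleft}, $|Q|\to1$ at the right end of the strip and $Q\to0$ at the left end.
Thus $Q$ is bounded, nonconstant, and continuous on the closed strip.

\proofstep{The real axis.}
For $t>0$ we have $|Q|=1$.
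For $t<0$, \eqref{eq:Scut} gives
\[
|S_j|^2-|S_j^*|^2=\pi f_j\,(\pi f_j-E_j).
\]
This is positive, by \eqref{eq:Esmall} if $j=0$ and by $f_1<0<E_1$ if $j=1$.

\proofstep{The lower edge.}
Let $x=t/\alpha$ have imaginary part $-\pi$.
Write $v(x)=-\lambda$ and $v(\bar x)=-\mu$, where $\mu>0$.
Then $\beta:=\im v(x)>\pi$.
Since $x$ and $\bar x$ have the same real part,
\[
\ell:=\log\frac{|\lambda|}\mu=\mu-\re\lambda .
\]
We have $\ell>0$, for otherwise $|\lambda|\le\mu\le\re\lambda$ and $\lambda$ would be real.
Also $|\lambda-\mu|^2=\ell^2+\beta^2$.
For $j=1$, Lemma~\ref{lem:CBF} gives
\[
|Q|^{-1}\ge e^{\alpha\ell}(1+\ell^2/\beta^2)^{-1/2}>1.
\]
For $j=0$ we apply the same lemma to $R$ and use $4\alpha\ge6$. This gives
\[
|Q|^{-4}\ge\frac{N^3}{1+\ell^2/\beta^2},\qquad N=\frac{e^{2\ell}(1+\mu)^2}{|1+\lambda|^2}.
\]
It is enough to prove $N\ge1+\ell^2/\beta^2$.

From $|1+\lambda|^2=1+2\mu-2\ell+\mu^2e^{2\ell}$ we get
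\[
N-1\ge\frac{e^{2\ell}-1}{|1+\lambda|^2}.
\]
The identity $\mu^2e^{2\ell}=(\mu-\ell)^2+\beta^2$ implies $2\ell\mu(1+\mu)\le\ell^2+\beta^2$. Hence
\[
|1+\lambda|^2=(1+\mu-\ell)^2+\beta^2\le1+\frac{\ell^2+\beta^2}\ell+\ell^2+\beta^2 .
\]
As $\beta>3$, it follows that
\[
\frac{\ell^2}{\beta^2}|1+\lambda|^2\le\ell+\ell^2+\frac{\ell^2+\ell^3+\ell^4}9\le e^{2\ell}-1 .
\]
This proves $N\ge1+\ell^2/\beta^2$.

\proofstep{The interior.}
The maximum principle now gives $|Q|<1$ inside the strip, and so \eqref{eq:HB}.
At $t>0$, Hopf's boundary lemma shows that $\partial_y\log|Q(t+iy)|$ is positive at $y=0$.
That derivative equals $2\im(S_j'/S_j)$.
\end{proof}

\section{The index of a zero}\label{sec:index}
\subsection{Curves that no zero can cross}
For $t\ne0$ with $\im t\le0$, put $x=t/\alpha$ and $v=v(x)$, and write
\[
\beta=\im v,\qquad\omega=\pi-\arg v,\qquad\eta=-\arg(1-v),\qquad\chi=-\arg B_0(-v).
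\]
Then $0<\eta\le\omega\le\pi$, and these inequalities are strict when $v\in\HH$.
By \eqref{eq:Blower}, \eqref{eq:Scut} and Lemma~\ref{lem:CBF}, we have $0<\chi\le\omega$.
If $\alpha\ge1$, the last assertion of Theorem~\ref{thm:factor} gives $\chi\ge\eta/2$.

Define the \emph{phase}
\begin{equation}\label{eq:Theta}
\Theta(\alpha,t)=\alpha\beta+2\eta-\chi .
\end{equation}
It is jointly continuous, and $S_0=|S_0|e^{i\Theta}$.
The imaginary part of \eqref{eq:X} gives
\begin{equation}\label{eq:beta}
\beta=|\im x|+\pi-\omega .
\end{equation}
In particular, $\Theta\ge|\im t|-\pi$.

\begin{proposition}[Zero-free level sets]\label{prop:barrier}
If $\im t\le0$, $t\ne0$, and $\Theta(\alpha,t)\in\{3\pi,5\pi,7\pi,\dots\}$, then $\varphi_\alpha(t)\ne0$.
\end{proposition}
\begin{proof}
By \eqref{eq:negative} we may assume that $t$ is not on the negative axis, so that $v\in\HH$.
The hypothesis implies that $S_0(t)$ is real and negative.

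\proofstep{The case $\im x\ge-\pi$.}
Here $\beta\le2\pi-\omega$.
If $\alpha\le1$, then $\Theta<\beta+2\omega<3\pi$.
If $1\le\alpha\le3/2$, then $\Theta\le\frac32(\beta+\eta)<3\pi$.
So the hypothesis forces $\alpha>3/2$.
By \eqref{eq:three}, \eqref{eq:Epos} and \eqref{eq:HB},
\[
\pi\re\varphi=\re E_0+|S_0|-\re S_0^*>0 .
\]

\proofstep{The case $\im x<-\pi$, $\re x\ge0$.}
By \eqref{eq:two} and \eqref{eq:Gpos}, $\pi\im\varphi=\im G>0$.

\proofstep{The case $\im x<-\pi$, $\re x<0$.}
We show that $|S_0|>|G|$.
Write $v=1+\sigma+i\beta$ and $y=|\im x|$.
We have $\beta>y>\pi$, and $\re x<0$ means $\sigma>\log|v|>1$.
Hence $\arg v<\pi/2$, so $\beta<y+\pi/2$ and $\beta^2<y(y+2\pi)$.
By \eqref{eq:Gint} and \eqref{eq:Kleft},
\[
|G|\le\frac{e^\alpha}2\int_0^{2\pi\alpha}\frac{\mathrm ds}{(\alpha y+s)^2}
=\frac{\pi e^\alpha}{\alpha y(y+2\pi)}<\frac{\pi e^\alpha}{\alpha\beta^2}.
\]
Combining this with \eqref{eq:factor} and \eqref{eq:Blower}, we obtain
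\[
|S_0|>|G|\cdot\frac{\alpha^\alpha}{\Gamma(\alpha+1)}\cdot\alpha\beta\cdot\frac{e^{\alpha(\sigma-1)}}{1+\sigma^2/\beta^2}.
\]
We bound the three factors that multiply $|G|$.

The first exceeds $2/3$.
It is at least $e^{-1/e}$ for $\alpha\le1$, and it increases from the value $1$ for $\alpha\ge1$.
The second satisfies $\alpha\beta>\Theta-2\eta>\pi$.
In particular $\alpha>1/\beta$, so the third increases with $\sigma$.
It is therefore at least $(1+\pi^{-2})^{-1}>9/10$.
The product of the three factors exceeds $1$, and \eqref{eq:two} gives $\varphi(t)\ne0$.
\end{proof}

\subsection{Counting the zeros of each index}
Let $t$ be a zero of $\varphi_\alpha$ with $\im t\le0$.
Its \emph{index} is the least integer $k\ge1$ such that $\Theta(\alpha,t)<(2k+1)\pi$.
We give $\bar t$ the same index.
By Proposition~\ref{prop:barrier}, the index is locally constant on the set $\{(\alpha,t):\alpha>0,\ \varphi_\alpha(t)=0\}$.

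\begin{theorem}[Two zeros of each index]\label{thm:count}
For every $\alpha>0$ and $k\ge1$, the function $\varphi_\alpha$ has exactly two zeros of index $k$, counted with multiplicity.
They depend continuously on $\alpha$ and tend to $\xi_k$ and $\overline{\xi_k}$ as $\alpha\downarrow0$.
\end{theorem}
\begin{proof}
A zero of index $k$ satisfies $|\im t|<(2k+2)\pi$.
By Lemma~\ref{lem:escape}, the zeros of index $k$ with $0<\alpha\le M$ therefore lie in a fixed disk.
Hurwitz's theorem and the local constancy of the index show that they vary continuously and that their number does not depend on $\alpha$.
We compute that number for small $\alpha$.

The zeros of $\kappa$ are the nonzero solutions of $e^t=1+t$.
They are simple and nonreal.
For $\im t<0$ the equation says that $X(1+\bar t)\in2\pi i\mathbb Z$.
By \eqref{eq:X} there is exactly one solution with $X(1+\bar t)=-2\pi im$ for each $m\ge1$, and there are no others.
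This solution is $\xi_m$. It satisfies
\[
\re\xi_m=\log|1+\xi_m|>0,\qquad2\pi m<|\im\xi_m|<2\pi m+\frac\pi2 .
\]

By \eqref{eq:Lambert}, for small $\alpha$ each zero of $\varphi_\alpha$ in the fixed disk lies near some $\xi_m$ or $\overline{\xi_m}$, and there is exactly one near each of these points.
Let $t_\alpha\to\xi_m$ be such a zero.
Then $\alpha v\to-\xi_m$, and both $\eta$ and $\omega$ tend to $|\arg\xi_m|\in(0,\pi/2)$.
Since $0<\chi\le\omega$, formula \eqref{eq:Theta} gives $2\pi m<\Theta<2\pi m+3\pi/2$ for small $\alpha$.
On the other hand, $\im S_0(t_\alpha)=\im G(t_\alpha)>0$ by \eqref{eq:two} and \eqref{eq:Gpos}.
Hence $\Theta<2\pi m+\pi$, and $t_\alpha$ has index $m$.
\end{proof}

The pair of index $k$ is invariant under conjugation.
So we already know that every nonreal zero is simple and that every real zero has multiplicity at most two.

\section{The positive zeros}\label{sec:real}
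For $t>0$ the point $v$ lies on the curve \eqref{eq:quadratrix}, with $\beta=\theta=\pi-\omega$.
Formula \eqref{eq:three} becomes
\begin{equation}\label{eq:polar}
\pi\varphi=2|S_0|\,(\varrho-\cos\Theta),\qquad\varrho=\frac{E_0}{2|S_0|}>0 .
\end{equation}

\begin{lemma}[Monotone phase and amplitude]\label{lem:monotone}
If $\alpha\ge3/2$, then $\Theta$ and $\varrho$ are strictly increasing on $(0,\infty)$, and $\Theta(0+)=\pi/2$.
If $\alpha\le3/2$, then $\varphi_\alpha$ has no real zeros.
\end{lemma}
\begin{proof}
\proofstep{The phase.}
Let $\alpha\ge3/2$.
Monotonicity of $\Theta$ is \eqref{eq:phase-up}.
As $t\downarrow0$, we have $S_0\sim ie^\alpha/(2t)$ and $\alpha\beta+2\eta\to\pi$.
Since $0<\chi<\pi$, the limit of $\Theta$ is $\pi/2$.

For $\alpha=3/2$ we have $\pi/2<\Theta\le\frac32(\theta+\eta)<3\pi/2$, so $\varphi>0$ by \eqref{eq:polar}.
Lemma~\ref{lem:parameter} and \eqref{eq:negative} now give the last assertion.

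\proofstep{The amplitude.}
We differentiate with respect to $x=t/\alpha$.
By Lemma~\ref{lem:signs}, $K_0$ maps the half-plane $\im t>\pi\alpha$ into $\HH$.
The Schwarz--Pick lemma at $t+2\pi i\alpha$ therefore gives
\begin{equation}\label{eq:Harnack}
\left|\frac{\mathrm d}{\mathrm dx}\log E_0\right|\le\frac1\pi .
\end{equation}
By Theorem~\ref{thm:factor},
\[
\log|S_0|=\log\pi+\alpha\re v-\tfrac32\log|1-v|+\tfrac12\log|R(-v)|.
\]
Put $\epsilon=1/(1-v)$, so that $v'=v\epsilon=\epsilon-1$.
Since $\re v<1$ and $|v|>1$, we have $0<\re\epsilon<1/2$. Hence
\[
\re v'<-\tfrac12,\qquad
\frac{\mathrm d}{\mathrm dx}\log|1-v|=\re(\epsilon-\epsilon^2)\ge|\epsilon|^2 .
\]

By Lemma~\ref{lem:CBF}, the derivative of $\log|R(-v)|$ is at most $|\epsilon|\,|v|/\dist(v,[0,\infty))$.
For $\theta\ge\pi/2$ this bound is $|\epsilon|$.
For $\theta<\pi/2$ it is $|\epsilon|/\sin\theta$, which is at most $3|\epsilon|^2$ because
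\[
|1-v|\le(1-\cos\theta)+\theta\le3\sin\theta .
\]
In both cases the last two terms of $\log|S_0|$ together have derivative at most $1/24$.
Consequently
\[
\frac{\mathrm d}{\mathrm dx}\log\varrho\ge\frac\alpha2-\frac1{24}-\frac1\pi>0 .\qedhere
\]
\end{proof}

\begin{proposition}[Order and direction of the collisions]\label{prop:collision}
Let $t_0$ be a positive zero of $\varphi_\alpha$ of index $k$.
Then $|\Theta(\alpha,t_0)-2\pi k|<\pi/2$.
For each $m<k$, the two zeros of index $m$ are simple and lie in $(0,t_0)$.
If $t_0$ is a multiple zero, then it is the largest positive zero, and
\begin{equation}\label{eq:transversal}
\varphi_\alpha''(t_0)>0,\qquad\partial_\alpha\varphi_\alpha(t_0)<0 .
\end{equation}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:monotone}, $\alpha>3/2$.
At $t_0$ we have $\cos\Theta=\varrho>0$ and $\Theta>\pi/2$, which gives the first assertion.
Also $\varrho<1$ on $(0,t_0)$.
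For $1\le m<k$, formula \eqref{eq:polar} then shows that $\varphi<0$ where $\Theta=2\pi m$, and that $\varphi>0$ where $\Theta=2\pi m\pm\pi/2$.
This produces two distinct zeros of index $m$.
They are simple by Theorem~\ref{thm:count}.

\proofstep{A multiple zero is last.}
Suppose that $t_0$ is multiple.
By Theorem~\ref{thm:count} it is double, and it is the only zero of index $k$.
There is no positive zero of larger index, since the zeros of index $k$ would then be simple.
So $t_0$ is the largest positive zero.
Let $t_1<t_0$ be the point where $\Theta=2\pi k-\pi/2$.
Then $\varphi>0$ on $[t_1,t_0)$, and hence $\varphi''(t_0)>0$.

\proofstep{The derivative in the exponent.}
Since $S_0=S_1+S_1'$, inequality \eqref{eq:phase-up} gives $\im(S_0/S_1)>0$.
At $t_1$ we have $S_0=-i|S_0|$, and therefore $\re S_1(t_1)<0$.
By \eqref{eq:three} and \eqref{eq:Epos},
\[
\pi f_1(t_1)=E_1(t_1)-2\re S_1(t_1)>0 .
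\]
As $(e^tf_1)'=e^t\varphi\ge0$ on $[t_1,t_0]$, we get $f_1(t_0)>0$.
Finally, \eqref{eq:dalpha} gives $\partial_\alpha\varphi(t_0)=-f_1(t_0)<0$.
\end{proof}

\section{The trajectories of the zeros}\label{sec:main}
\begin{theorem}[All zeros for all exponents]\label{thm:main}
There are numbers $\astar=\alpha_1<\alpha_2<\cdots$, tending to infinity, with the following properties.
For every $\alpha>0$, the zeros of $\varphi_\alpha$, counted with multiplicity, are the union of disjoint pairs $Z_k(\alpha)$, $k\ge1$, that depend continuously on $\alpha$.
\begin{enumerate}
\item[(i)] For $\alpha<\alpha_k$, the pair $Z_k(\alpha)$ consists of two simple nonreal conjugate zeros.
They are real analytic in $\alpha$ and tend to $\xi_k$ and $\overline{\xi_k}$ as $\alpha\downarrow0$.
\item[(ii)] For $\alpha=\alpha_k$, the pair is a double zero.
It is the largest positive zero, and it satisfies \eqref{eq:transversal}.
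\item[(iii)] For $\alpha>\alpha_k$, the pair consists of two simple positive zeros $s_{2k-1}(\alpha)<s_{2k}(\alpha)$.
They are real analytic in $\alpha$, and $s_n(\alpha)$ is the $n$th positive zero of $\varphi_\alpha$.
Moreover, $\alpha s_n(\alpha)\to j_{1,n}^2/2$ as $\alpha\to\infty$.
\item[(iv)] For $\alpha>\astar$ we have $\varphi_\alpha'(s_1(\alpha))<0$ and $s_1'(\alpha)<0$.
\end{enumerate}
In particular, $\varphi_\alpha$ has a multiple zero if and only if $\alpha$ is one of the $\alpha_k$, and statements \textup{(A)}, \textup{(B)} and \textup{(C)} hold.
\end{theorem}
\begin{proof}
Let $Z_k(\alpha)$ be the pair of zeros of index $k$, and let $\Delta_k(\alpha)$ be the square of their difference.
The sum of the two zeros and the sum of their squares are locally given by contour integrals of $\varphi'/\varphi$.
Hence $\Delta_k$ is real analytic.
It is negative for a nonreal pair, zero for a double zero, and positive for two distinct real zeros.
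Real zeros are positive by \eqref{eq:negative}.

\proofstep{Each pair collides exactly once.}
By Theorem~\ref{thm:count}, $\Delta_k<0$ for small $\alpha$.
By \eqref{eq:Bessel}, $\varphi_\alpha$ has more than $2k$ positive zeros for large $\alpha$.
One of them has index greater than $k$, so $\Delta_k>0$ by Proposition~\ref{prop:collision}.

Suppose that $\Delta_k(\alpha)=0$, with double zero $t_0$.
Near $(\alpha,t_0)$ we can write
\[
\varphi_\alpha(t)=U(\alpha,t)\bigl[(t-m(\alpha))^2-\Delta_k(\alpha)/4\bigr],
\]
where $m(\alpha)$ is the midpoint of the pair and $U$ is analytic and nonzero.
By \eqref{eq:transversal},
\[
\Delta_k'(\alpha)=-\frac{8\,\partial_\alpha\varphi_\alpha(t_0)}{\varphi_\alpha''(t_0)}>0 .
\]
A function whose derivative is positive at each of its zeros has at most one zero.
So $\Delta_k$ has exactly one zero $\alpha_k$, is negative before it, and is positive after it.

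\proofstep{The order of the collisions.}
At $\alpha=\alpha_{k+1}$ there is a positive zero of index $k+1$.
Proposition~\ref{prop:collision} gives $\Delta_k(\alpha_{k+1})>0$, that is, $\alpha_k<\alpha_{k+1}$.
By Lemma~\ref{lem:escape}, each $\varphi_\alpha$ has only finitely many positive zeros, so $\alpha_k\to\infty$.
The density is nonnegative on $[0,\infty)$ for $\alpha\le\alpha_1$ and changes sign for $\alpha>\alpha_1$.
Thus $\alpha_1=\astar$.

\proofstep{The remaining assertions.}
Simple zeros are analytic in $\alpha$ by the implicit function theorem.
Their order on the positive axis is given by Proposition~\ref{prop:collision}.
The limits in (i) and (iii) follow from Theorem~\ref{thm:count} and from \eqref{eq:Bessel} with Hurwitz's theorem.
Since $\varphi(0)>0$ and $s_1$ is simple, $\varphi'(s_1)<0$.
Lemma~\ref{lem:parameter} gives $\partial_\alpha\varphi(s_1)<0$, and so $s_1'=-\partial_\alpha\varphi/\varphi'<0$.
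\end{proof}

\begin{corollary}[Sign changes of the derivatives]\label{cor:derivatives}
Let $k\ge0$.
Every derivative $h_\alpha^{(n)}$, $n\ge1$, has at most $2k$ sign changes on $(0,\infty)$ if and only if $\alpha\le\alpha_{k+1}$.
If $k\ge1$ and $\alpha_k<\alpha\le\alpha_{k+1}$, then $h_\alpha^{(n)}$ has exactly $2k$ positive zeros for all large $n$.
\end{corollary}
\begin{proof}
Put $\alpha_0=0$.
For $\alpha_k<\alpha\le\alpha_{k+1}$, the density has exactly $2k$ sign changes on $(0,\infty)$.
By \eqref{eq:Laplace}, $(-1)^{n-1}h_\alpha^{(n)}$ is the Laplace transform of $t^n\varphi_\alpha(t)$.
Descartes' rule for Laplace transforms \cite[Part~V, Chapter~1]{PS} shows that it has at most $2k$ positive zeros.
The Post--Widder formula \cite[Chapter~VII]{Widder} gives
\[
\frac{(n/t)^{n+1}}{n!}(-1)^{n-1}h_\alpha^{(n)}(n/t)\longrightarrow\varphi_\alpha(t),\qquad t>0 .
\]
So there are at least $2k$ sign changes for large $n$.
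\end{proof}

\section{Large exponents}\label{sec:large}
\subsection{Asymptotics of the three terms}
\begin{lemma}\label{lem:large}
As $\alpha\to\infty$,
\begin{equation}\label{eq:Blarge}
\sqrt{2\pi\alpha}\,B_0(\lambda)\longrightarrow\lambda^{1/2}(1+\lambda)^{1/2}
\end{equation}
locally uniformly on $\C\setminus(-\infty,0]$.
Moreover,
\begin{equation}\label{eq:Elarge}
E_0(\alpha x)\sim\frac\pi{\alpha\log^2\alpha},\qquad G(\alpha x)\sim\frac\pi{\alpha\log^2\alpha},
\end{equation}
uniformly on bounded subsets of $\{|\im x|\le\pi\}$ and of $\{\im x\le-\pi\}$, respectively.
\end{lemma}
\begin{proof}
For $\lambda>0$, use \eqref{eq:vertical} with $t=\alpha X(-\lambda)$ and $\sigma=\lambda/(1+\lambda)$.
We have $g'(s)=\Log(s/(1-s))+1/(1-s)$, and
\[
\tau=\alpha g'(\sigma),\qquad g(\sigma)-\sigma g'(\sigma)=-\lambda,\qquad g''(\sigma)=\frac{(1+\lambda)^3}\lambda .
\]
Since $g'$ maps $\HH$ into $\HH$, the function $\re g(\sigma+iy)$ decreases strictly with $|y|$.
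It behaves like $-\pi|y|$ at infinity.
Laplace's method gives \eqref{eq:Blarge} for $\lambda>0$.
By Lemma~\ref{lem:CBF} the functions $\sqrt\alpha B_0$ are then locally bounded on the cut plane, and Vitali's theorem applies.

For \eqref{eq:Elarge}, let $x$ range over a bounded subset of $\{\im x>\pi\}$.
Let $r\downarrow0$ in \eqref{eq:u}, and put $L=\log(1/r)$.
By \eqref{eq:ubounds}, $u\to\infty$.
Then \eqref{eq:u} gives $r|u|\sim\log|1+u|$, so that $\log|1+u|\sim L$ and $1+u\sim-L/r$.
As $\im u<0$, it follows that $\Log(1+u)=L+\log L-i\pi+o(1)$. Hence, uniformly in $x$,
\[
z=-\frac r{x+\Log(1+u)}=-\frac r{L+\log L}+\frac r{L^2}\bigl(x-i\pi+o(1)\bigr).
\]
Insert this in \eqref{eq:descent} for $r\le\alpha^{-1/2}$, and use $|z|\le4r$ for larger $r$.
We obtain
\[
K_0(\alpha x)=d_\alpha+\frac{x-i\pi+o(1)}{\alpha\log^2\alpha},
\]
where $d_\alpha$ is real and does not depend on $x$.
By continuity this also holds on $\im x=\pi$.
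By conjugation it holds for $\im x\le-\pi$ with $x+i\pi$ in place of $x-i\pi$.
The definitions of $E_0$ and $G$ now give \eqref{eq:Elarge}.
\end{proof}

\subsection{The critical exponents}
\begin{theorem}[Asymptotic formula for the exponents]\label{thm:exponents}
As $k\to\infty$,
\begin{equation}\label{eq:alphak}
\alpha_k=4k-\frac2{\pi^2}\log(4k)-\frac8{\pi^2}\log\log k+C+o(1),
\end{equation}
where
\[
C=\frac12-\frac5\pi\arctan\frac\pi2+\frac5{\pi^2}\log\left(1+\frac{\pi^2}4\right).
\]
Consequently, as $\alpha\to\infty$, the number of positive zeros of $\varphi_\alpha$ is
\[
\frac\alpha2+\frac1{\pi^2}\log\alpha+\frac4{\pi^2}\log\log\alpha+O(1).
\]
\end{theorem}
\begin{proof}
Take $\alpha=\alpha_k$, and let $\theta_k$ be the value of the parameter $\theta$ in \eqref{eq:quadratrix} at the double zero.

\proofstep{Location of the double zero.}
By \eqref{eq:factor} and Lemma~\ref{lem:large}, $\alpha^{-1}\log\varrho\to-\theta\cot\theta$ locally uniformly for $\theta\in(0,\pi)$.
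Since $\varrho$ increases and is at most $1$ at a zero, $\limsup\theta_k\le\pi/2$.
On any fixed compact subinterval of $(0,\pi/2)$ we have $\varrho\to0$ and $\Theta=\alpha\theta+O(1)$.
So $\varphi$ changes sign there for large $k$.
The double zero is the last positive zero, and therefore $\theta_k\to\pi/2$.

\proofstep{The phase condition.}
Put $\gamma=\arctan(\pi/2)$.
At the double zero $v\to i\pi/2$, so $\eta\to\gamma$ and $|1-v|\to1/\cos\gamma$.
By \eqref{eq:Blarge}, $\chi\to\pi/4+\gamma/2$.

The double-zero equations are $\cos\Theta=\varrho$ and $-\tan\Theta=(\log\varrho)'/\Theta'$.
By Lemma~\ref{lem:CBF} and \eqref{eq:Harnack}, the derivatives in $x$ satisfy
\[
(\log\varrho)'=-\alpha\re v'+O(1),\qquad\Theta'=\alpha\im v'+O(1).
\]
Their quotient tends to $\pi/2$.
Thus $\Theta=2\pi k-\gamma+o(1)$, and \eqref{eq:Theta} gives
\begin{equation}\label{eq:phasecond}
\alpha\theta_k=2\pi k-\frac{5\gamma}2+\frac\pi4+o(1).
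\end{equation}

\proofstep{The amplitude condition.}
We have $\varrho\to\cos\gamma$, and \eqref{eq:Blarge} gives
\[
2|S_0|\sim\pi\alpha^{-1/2}(\cos\gamma)^{3/2}e^{\alpha\theta_k\cot\theta_k}.
\]
Together with \eqref{eq:Elarge}, this yields
\[
-\alpha\theta_k\cot\theta_k=\tfrac12\log\alpha+2\log\log\alpha+\tfrac52\log\cos\gamma+o(1).
\]
In particular, $\theta_k-\pi/2=O(\alpha^{-1}\log\alpha)$.
So the left-hand side equals $\frac\pi2\alpha(\theta_k-\frac\pi2)+o(1)$.
Eliminating $\alpha\theta_k$ by \eqref{eq:phasecond}, we obtain
\[
\alpha_k+\frac2{\pi^2}\log\alpha_k+\frac8{\pi^2}\log\log\alpha_k=4k+C+o(1).
\]
This is equivalent to \eqref{eq:alphak}.
The count follows because there are $2k$ positive zeros when $\alpha_k\le\alpha<\alpha_{k+1}$.
\end{proof}

\subsection{The limiting curves}
\begin{theorem}[Position of the scaled zeros]\label{thm:curve}
Let $\alpha\to\infty$ and $k\to\infty$, with $2\pi k/\alpha\to p\in(0,\infty)$.
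If $p<\pi/2$, then both points of $Z_k(\alpha)/\alpha$ tend to
\[
1-p\cot p+\log\frac p{\sin p}.
\]
If $p>\pi/2$, they tend to
\[
1+\log p\pm i\left(p-\frac\pi2\right).
\]
\end{theorem}
\begin{proof}
If $p<\pi/2$, then eventually $\alpha>\alpha_k$, by Theorem~\ref{thm:exponents}.
The two zeros are then positive and satisfy $\alpha\theta=2\pi k+O(1)$, so $\theta\to p$.

Let $p>\pi/2$.
Then $X(ip)=1+\log p-i(p-\pi/2)$ lies in the open fourth quadrant.
We claim that
\begin{equation}\label{eq:Gclaim}
G(\alpha X(v))\sim\frac\pi{\alpha\log^2\alpha}
\end{equation}
uniformly on a small disk centered at $ip$.
Where $x=X(v)$ has $\im x\le-\pi$, this is \eqref{eq:Elarge}.
Where $\im x\ge-\pi$, we have $G=E_0-S_0^*$.
Since $\im v'>0$, the real part of $v(\cdot)$ decreases strictly as one moves up a vertical line in the right half-plane.
For a small enough disk, $\re v(\bar x)$ is therefore negative and bounded away from zero.
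So $S_0^*$ is exponentially small by \eqref{eq:factor} and \eqref{eq:Blarge}, and \eqref{eq:Gclaim} follows.

Choose the branch of $\log S_0$ whose imaginary part is $\Theta$.
Then, uniformly on the disk,
\[
\frac{\log S_0-\Log G-2\pi ik}\alpha\longrightarrow v-ip .
\]
By Hurwitz's theorem the left-hand side has a zero that tends to $ip$.
At that point $S_0=G$ and $\Theta=2\pi k+o(1)$.
By \eqref{eq:two} it gives the zero of $\varphi_\alpha$ of index $k$ in the lower half-plane.
\end{proof}

As $p$ varies, these limits trace the segment $[0,1+\log(\pi/2)]$ and the two arcs
\[
\re x=1+\log\left(|\im x|+\frac\pi2\right)
\]
that leave its right endpoint.

\section{The two-parameter family and further problems}\label{sec:further}
For $c=-b\in[0,1]$, the density of the normalized two-parameter family is
\[
\Phi_{\alpha,c}(t)=-\frac1{2\pi i}\oint\left(1+\frac1z\right)^{\alpha z-c}e^{tz}\dd z .
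\]
For $c<1$ and $\alpha+c<3$ this is the density studied in \cite{K}, and $\Phi_{\alpha,0}=\varphi_\alpha$.
The order in which the collisions occur in Theorem~\ref{thm:main} is not shared by the whole family.

\begin{proposition}[A multiple zero that is not last]\label{prop:two}
For every $c<1$ sufficiently close to $1$, there is $\alpha>0$ such that $\Phi_{\alpha,c}$ has a multiple positive zero followed by another positive zero.
\end{proposition}
\begin{proof}
The deformation used for \eqref{eq:tail} gives, as $t\to+\infty$,
\[
\Phi_{\alpha,c}(t)=\frac1\pi\int_0^{1/2}\left(\frac s{1-s}\right)^{\alpha s+c}\sin\bigl(\pi(\alpha s+c)\bigr)e^{-st}\dd s+O(e^{-t/2}).
\]
So $\Phi_{\alpha,c}$ is eventually positive for $0<c<1$.
On the other hand, $\Phi_{\alpha,1}(t)\sim-2\alpha/t^3$, locally uniformly in $\alpha>0$.
Also $\Phi_{\alpha,c}(0)=e^\alpha(\alpha/2+c)>0$.

We have $\Phi_{\alpha,1}=\varphi_\alpha-f_1$.
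Integration over $|z|=\alpha$ shows that $f_1(t/\alpha)=O(e^\alpha)$ for bounded $t$ as $\alpha\to\infty$.
Thus \eqref{eq:Bessel} holds for $\Phi_{\alpha,1}$ too.
We can therefore choose $A>1$ such that $\Phi_{A,1}$ has more sign changes on $(0,\infty)$ than $\Phi_{1,1}$ has positive zeros, counted with multiplicity.
Choose $T$ such that $\Phi_{\alpha,1}<0$ on $[T,\infty)$ for $1\le\alpha\le A$.

For $c$ close to $1$ we still have $\Phi_{\alpha,c}(T)<0$ for these $\alpha$, and $\Phi_{A,c}$ has more zeros in $(0,T)$ than $\Phi_{1,c}$.
If all zeros in $(0,T)$ were simple for all $\alpha\in[1,A]$, their number would be constant.
So some $\Phi_{\alpha,c}$ has a multiple zero in $(0,T)$.
It has a further zero beyond $T$, because it is eventually positive.
\end{proof}

We leave the following questions open.
\begin{enumerate}
\item Are the nonreal zeros of $\Phi_{\alpha,c}$ simple for all $\alpha>0$ and $0<c<1$? For which $c$ is a multiple positive zero always the last one?
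\item Is every odd-numbered zero $s_{2k-1}(\alpha)$ decreasing, as $s_1(\alpha)$ is?
\item By Theorem~\ref{thm:exponents}, $\alpha_{k+1}-\alpha_k\to4$. Do these gaps increase with $k$?
\end{enumerate}

\begin{thebibliography}{99}
\small
\bibitem{AB}
H. Alzer and C. Berg,
Some classes of completely monotonic functions,
\textit{Ann. Acad. Sci. Fenn. Math.} \textbf{27} (2002), 445--460.

\bibitem{Berg}
C. Berg,
Problem 1. Bernstein functions,
\textit{J. Comput. Appl. Math.} \textbf{178} (2005), 525--526.

\bibitem{BMP}
C. Berg, E. Massa and A. P. Peron,
A family of entire functions connecting the Bessel function $J_1$ and the Lambert $W$ function,
\textit{Constr. Approx.} \textbf{53} (2021), 121--154; arXiv:1903.07574.

\bibitem{BP}
C. Berg and H. L. Pedersen,
A family of Horn--Bernstein functions,
\textit{Exp. Math.} \textbf{32} (2023), 505--513.

\bibitem{CGDQ}
J. Cao, B.-N. Guo, W.-S. Du and F. Qi,
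A sufficient and necessary condition for the power-exponential function $(1+1/x)^{\alpha x}$ to be a Bernstein function and related $n$th derivatives,
\textit{Fractal Fract.} \textbf{7} (2023), Article~397.

\bibitem{CGHJK}
R. M. Corless, G. H. Gonnet, D. E. G. Hare, D. J. Jeffrey and D. E. Knuth,
On the Lambert $W$ function,
\textit{Adv. Comput. Math.} \textbf{5} (1996), 329--359.

\bibitem{F}
S. Fourati,
$\alpha$-stable densities are hyperbolically completely monotone for $\alpha\in\,]0,1/4]\cup[1/3,1/2]$,
arXiv:1309.1045 (2013).

\bibitem{K}
V. Krasniqi,
On the Alzer--Berg problem: an optimal Bernstein boundary and a uniqueness conjecture,
arXiv:2609.28707 (2026).

\bibitem{Levin}
B. Ya. Levin,
\textit{Distribution of Zeros of Entire Functions},
revised edition, American Mathematical Society, Providence, RI, 1980.

\bibitem{PS}
G. P\'olya and G. Szeg\H{o},
\textit{Problems and Theorems in Analysis II},
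Springer-Verlag, Berlin, 1976.

\bibitem{SSV}
R. L. Schilling, R. Song and Z. Vondra\v cek,
\textit{Bernstein Functions: Theory and Applications},
second edition, De Gruyter, Berlin, 2012.

\bibitem{SKJ}
E. Shemyakova, S. I. Khashin and D. J. Jeffrey,
A conjecture concerning a completely monotonic function,
\textit{Comput. Math. Appl.} \textbf{60} (2010), 1360--1363.

\bibitem{Widder}
D. V. Widder,
\textit{The Laplace Transform},
Princeton University Press, Princeton, NJ, 1941.
\end{thebibliography}
\end{document}
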